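\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\usepackage{mathptmx}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\Ric}{\operatorname{Ric}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\om}{\omega_n}
\newcommand{\snk}{s_{n,k}}
\newcommand{\grd}{g_{\mathrm{rd}}}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Mk}{\mathcal M_k}
\newcommand{\D}{\mathcal D}

\title{Sharp stability for the $\sigma_k$ maximal conformal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k>n/2$, Lai proved that the $\sigma_k$-maximal conformal volume
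$\Lambda_k$ of Gursky and Viaclovsky is at most the volume of the unit
sphere, with equality only for the round conformal class. We show that
the gap is at least a dimensional constant times the Yamabe deficit
raised to the power $\max\{1,n/4\}$. This exponent is optimal in every
dimension. We also show that metrics of almost maximal volume are
$C^0$ close to a spherical space form, again with optimal exponents.
At the endpoint $k=n/2$ we obtain a sphere theorem and a gap estimate,
with exponent $n/2$ when $n\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth closed connected Riemannian manifold
with $n\ge3$ and Schouten tensor
\[
 A_g=\frac1{n-2}\left(\Ric_g-\frac{R_g}{2(n-1)}g\right).
\]
We write $\sigma_k$ for the $k$th elementary symmetric function and
$\sigma_k(g)$ for its value on the eigenvalues of $g^{-1}A_g$. The
metric is $k$-admissible when these eigenvalues lie everywhere in
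$\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$. The unit sphere
$(\Sn,\grd)$ has volume $\om$, and $\sigma_k(\grd)=\snk=2^{-k}\binom nk$.
Denote by $\Mk$ the set of $k$-admissible metrics with
$\sigma_k(g)\ge\snk$. For $n/2\le k\le n$, the
\emph{$\sigma_k$-maximal conformal volume} of a class containing a
$k$-admissible metric is
\[
 \Lambda_k(M,[g_0])=\sup\{\Vol_g(M):g\in[g_0]\cap\Mk\}.
\]

This invariant is due to Gursky and Viaclovsky \cite{GV04}, who used
the condition $\Lambda_k<\om$ to solve the $\sigma_k$-Yamabe problem.
They conjectured that this threshold is sharp and proved
$\Lambda_k\le\om$ in dimensions three and four. For $k>n/2$ and all
$n$, Lai \cite{Lai} recently proved that
\[
 \Lambda_k(M,[g_0])\le\frac{\om}{|\pi_1(M)|},
\]
and that $\Lambda_k=\om$ only for the round conformal class. The
equality case is obtained there by passing to a limit in a fixed
conformal class, which gives no estimate for $\om-\Lambda_k$.

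We estimate this gap in terms of the Yamabe constant
\[
 Y(M,[g])=\inf_{u\ne0}\frac{E_g(u)}{\|u\|_{L^p(g)}^2},
 \qquad
 E_g(u)=\int_M\bigl(a_n|\nabla u|^2+R_gu^2\bigr)\,dv_g,
\]
where $a_n=4(n-1)/(n-2)$ and $p=2n/(n-2)$. Put
$Y_n=n(n-1)\om^{2/n}$ and define the \emph{Yamabe deficit}
\[
 \D(M,[g])=1-\frac{Y(M,[g])}{Y_n}.
\]
By the theorem of Aubin and Schoen \cite{LP87}, $\D\ge0$, and $\D$
vanishes only for the round class. It is natural to guess that
\begin{equation}\label{eq:guess}
 \Lambda_k(M,[g_0])\le\left(\frac{Y(M,[g_0])}{n(n-1)}\right)^{n/2}.
\end{equation}
This holds for $n=4$ by an argument of Gursky \cite{Gu99,GV04}, and
the same volume bound under $\Ric\ge(n-1)g$ follows from the Sobolev
inequality of Ilias \cite{Ilias}. We show that \eqref{eq:guess} fails
for every $n\ge5$, and we prove the following substitute.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $n/2\le k\le n$, and suppose that $(M^n,[g_0])$
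contains a $k$-admissible metric. Then the universal cover
$(\widetilde M,[\widetilde g_0])$ is closed, and
\begin{equation}\label{eq:main}
 \Lambda_k(M,[g_0])\le\frac{\om}{|\pi_1(M)|}
 \Bigl(1-c_n\,\D(\widetilde M,[\widetilde g_0])^{q}\Bigr),
\end{equation}
where $c_n>0$ depends only on $n$ and
\[
 q=\begin{cases}
 \max\{1,n/4\}&\text{if $k>n/2$ or $n=4$},\\
 n/2&\text{if $k=n/2$ and $n\ge6$}.
 \end{cases}
\]
\end{theorem}

The proof also controls the individual metrics. For small
$\delta\ge0$, set
\[
 \eta(\delta)=\begin{cases}
 \delta^{1/2},&n=3,\\
 (\delta|\log\delta|)^{1/2},&n=4,\\
 \delta^{2/n},&n\ge5,
 \end{cases}
 \qquad\eta(0)=0.
\]

\begin{theorem}\label{thm:metric}
There are $\delta_n,C_n>0$ with the following property. Let
$n/2\le k\le n$ and $g\in\Mk$, and suppose that
\[
 \delta:=1-\frac{|\pi_1(M)|\Vol_g(M)}{\om}\le\delta_n.
\]
Then $M$ is diffeomorphic to a spherical space form. If $k>n/2$, then
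$M$ carries a metric $\bar g$ of sectional curvature one such that
\[
 \sup_M|g-\bar g|_{\bar g}\le C_n\,\eta(\delta).
\]
\end{theorem}

One family of conformal classes tests both estimates.

\begin{theorem}\label{thm:sharp}
For every $n\ge3$ there are $c,C>0$ and metrics $g_t$ on $\Sn$ such
that, for all small $t>0$, the class $[g_t]$ contains an
$n$-admissible metric and:
\begin{enumerate}
\item $\D(\Sn,[g_t])\ge ct^2$;
\item $\Lambda_k(\Sn,[g_t])\ge\om-Ct^{\max\{2,n/2\}}$ for
$n/2\le k\le n$;
\item $\sup|g-\bar g|_{\bar g}\ge ct$ for every $g\in[g_t]$ and every
metric $\bar g$ of sectional curvature one.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:main} is false for any $q<\max\{1,n/4\}$, and in
particular \eqref{eq:guess} is false for $n\ge5$. So
Theorem~\ref{thm:main} has the optimal exponent in the whole range
$k>n/2$ considered in \cite{Lai}. The powers of $\delta$ in $\eta$ are
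optimal too. We leave two points open. For $k=n/2$ and $n\ge6$, we
only show that the best exponent lies in $[n/4,n/2]$. For $n=4$, we
do not know whether the logarithm in $\eta$ is needed.

Following Lai, we start from the inequality of Kwong
\cite[Theorem~10]{Kwong}: every closed manifold with $\Ric_g>0$
satisfies
\begin{equation}\label{eq:Kwong}
 \frac{\Vol_g(M)}{\om}\le
 \fint_M\det\nolimits_g\left(\frac{\Ric_g}{n-1}\right)^{-1/2}dv_g.
\end{equation}
A refinement of Lai's algebraic inequality turns this into an $L^2$
bound for a truncation of $Z=\Ric_g-(n-1)g$. The main step is to bound
all of $Z$ in the Kato norm when $k>n/2$. For this we use the Green
function identity of Colding \cite{Co12}, in the spherical form studied
by Manea \cite{Manea} and Kim--Park \cite{KP}. The preprint \cite{RP}
also combines Colding's identity with an auxiliary Schr\"odinger
equation, in the study of Ricci pinching.

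The Kato bound gives $C^0$ and weighted gradient estimates for the
round metric pulled back by the first $n+1$ eigenfunctions. Under
$\Ric\ge(n-1)g$ and almost maximal volume, Wang and Zhao \cite{WZ}
showed that this map is uniformly bi-H\"older but need not be uniformly
bi-Lipschitz. Finally, the Bianchi--Egnell inequality \cite{BE} shows
that the Yamabe deficit is quadratic in our error bounds. The
diffeomorphism statement in Theorem~\ref{thm:metric} needs only the
$L^2$ bound and the sphere theorem of Ma and Wang \cite{MW}.

\begin{corollary}\label{cor:gap}
In the setting of Theorem~\ref{thm:main},
$\Lambda_k=\om/|\pi_1(M)|$ if and only if $(M,[g_0])$ is conformal to a
spherical space form. If $M$ is not diffeomorphic to a spherical space
form, then $\Lambda_k\le(1-\delta_n)\om/|\pi_1(M)|$.
\end{corollary}

\section{Proof of the main theorem}

In this section $c$ and $C$ denote positive constants depending only
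on $n$. We begin with the algebraic inequality, which we prove by a
classical smoothing argument.

\begin{lemma}\label{lem:algebra}
Let $n/2\le k\le n$ and $\theta=\frac{n-2}{2(n-1)}$. If
$\lambda\in\Gamma_k^+$ and $\sigma_1(\lambda)=n$, then the numbers
$\mu_i=1-\theta+\theta\lambda_i$ are positive,
$\mu_i\ge\frac{2k-n}{2(k-1)}$, and
\[
 \prod_{i=1}^n\mu_i\ge\binom nk^{-1}\sigma_k(\lambda).
\]
\end{lemma}

\begin{proof}
The set $\mathcal K=\overline{\Gamma_k^+}\cap\{\sigma_1=n\}$ is compact,
since $\sigma_2\ge0$ on it. The cone estimate of
Guan--Viaclovsky--Wang \cite{GVW03} gives
$\lambda_i\ge-\frac{n-k}{k-1}$ on $\mathcal K$. This is the stated
lower bound for $\mu_i$. In particular $\mu_i\ge0$ on $\mathcal K$,
and hence $\mu_i>0$ on its relative interior.

Let $F=\prod_i\mu_i-\binom nk^{-1}\sigma_k$, and suppose that
$\min_{\mathcal K}F<0$. Choose a minimum point $\lambda$ of least
Euclidean norm. It lies in $\Gamma_k^+$, because $\sigma_k=0$ on the
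boundary of the cone. Suppose that $\lambda_i\ne\lambda_j$, and vary
these two coordinates with their sum fixed. Since $F$ is symmetric and
affine in each variable, it is then an affine function of
$\lambda_i\lambda_j$. This product can be both increased and
decreased, so $F$ is constant along the variation. Moving $\lambda_i$
and $\lambda_j$ closer together now contradicts the choice of
$\lambda$. Hence $\lambda=(1,\dots,1)$. But $F=0$ at this point, a
contradiction.
\end{proof}

For a metric $g$, write
\[
 V=\Vol_g(M),\quad \delta=1-\frac V{\om},\quad
 Z=\Ric_g-(n-1)g,\quad f=\min\{1,|Z|\}.
\]
Let $z=z_+-z_-$ be the least eigenvalue of $Z$, split into its positive
and negative parts.

\begin{proposition}\label{pro:L2}
Let $n/2\le k\le n$ and $g\in\Mk$. Then $\Ric_g>0$, $R_g\ge n(n-1)$,
$\delta\ge0$, and
\begin{equation}\label{eq:L2}
 z_-\le Cf,\qquad\int_Mf^2\le C\delta.
\end{equation}
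If $k>n/2$, then also
\begin{equation}\label{eq:pinch}
 |Z|\le C(z_++f).
\end{equation}
\end{proposition}

\begin{proof}
Maclaurin's inequalities give $\Mk\subset\mathcal M_j$ for $j\le k$. In
particular $m:=R_g/(n(n-1))\ge1$. Write the Schouten eigenvalues as
$m\lambda_i/2$. Then $\sigma_1(\lambda)=n$, and the Ricci eigenvalues
are $(n-1)m\mu_i>0$. This also gives $z_-\le(n-1)f$.
Lemma~\ref{lem:algebra}, applied with $j=\lceil n/2\rceil\le n-1$ in
place of $k$, yields
\[
 \det\nolimits_g\left(\frac{\Ric_g}{n-1}\right)
 \ge m^{n-j}\,\frac{\sigma_j(g)}{s_{n,j}}\ge m.
\]
By \eqref{eq:Kwong}, $0\le\fint(1-m^{-1/2})\le\delta$.

Let $\mathring A$ be the trace-free part of $A_g$. We have
\[
 s_{n,2}\le\sigma_2(g)=s_{n,2}m^2-\tfrac12|\mathring A|^2,
 \qquad
 Z=(n-2)\mathring A+(n-1)(m-1)g.
\]
Therefore $|Z|^2\le C(m^2-1)$ and $f^2\le C(1-m^{-1/2})$. This proves
\eqref{eq:L2}.

If $k>n/2$, Lemma~\ref{lem:algebra} gives $\Ric_g\ge\frac m2g$. Where
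$m\ge4n$, it follows that $z\ge m/4\ge c|Z|$. Elsewhere $|Z|\le C$, so
$|Z|\le Cf$.
\end{proof}

If $\delta=0$, then $Z=0$, and $g$ is round by Bishop's theorem. From
now through Proposition~\ref{pro:endpoint} we assume that $g\in\Mk$ and
$0<\delta\le\delta_n$, where $\delta_n$ will be decreased finitely many
times. We abbreviate $\eta=\eta(\delta)$.

We use the following theorem \cite[Theorem~1.1 and Corollary~1.2]{MW};
its last assertion goes back to Petersen--Sprouse \cite{PS} and Aubry
\cite{Aubry}. If a closed manifold has volume $\om$ and $\int z_-^n$ is
small, then its normalized Ricci flow converges to a metric of sectional
curvature one. Moreover, its Gromov--Hausdorff distance to $\Sn$ tends
to zero with $\int z_-^n$.

By \eqref{eq:L2}, this applies to $g$ after rescaling to volume $\om$.
In particular $\operatorname{diam}M\le4$. Since $\Ric_g>0$, volume
comparison gives $cr^n\le\Vol B_r\le Cr^n$ for $r\le4$. Let
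\[
 L=-\Delta+b_n,\qquad b_n=\frac{n(n-2)}4,
\]
and let $d$ denote distance. The heat kernel and gradient estimates for
nonnegative Ricci curvature \cite{LY,SC} give the following standard
facts.
\begin{enumerate}
\item[(a)] The Green function of $L$ lies between $cd^{2-n}$ and
$Cd^{2-n}$. The mean-zero Green function of $-\Delta$ is at most
$Cd^{2-n}$ in absolute value.
\item[(b)] For $r\le1$, the Dirichlet Green function of $-\Delta$ on
$B_r$ is at most $Cd^{2-n}$. It is at least $cd^{2-n}$ when both points
lie in $B_{r/2}$.
\item[(c)] For $r\le1$, every function $F$ satisfies
\[
 \sup_{B_{r/2}}|\nabla F|\le
 Cr^{-1}\sup_{B_r}|F|+Cr\sup_{B_r}|\Delta F|.
\]
\end{enumerate}

The Kato norm of a continuous function or tensor $F$ is
\[
 K(F)=\sup_{x\in M}\int_Md(x,y)^{2-n}|F(y)|\,dv(y).
\]
It is comparable to $\sup L^{-1}|F|$, and $\|F\|_{L^1}\le CK(F)$.
Applying the inequality $\int uLu\ge\int u^2\,L\psi/\psi$ to
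$\psi=L^{-1}|F|$ gives
\begin{equation}\label{eq:form}
 \int_M|F|u^2\le CK(F)\int_M(|\nabla u|^2+u^2).
\end{equation}

The bound \eqref{eq:L2} says little about the size of $Z$ where it is
large. The next proposition supplies this information.

\begin{proposition}\label{pro:Kato}
If $k>n/2$, then $K(Z)\le C\eta$.
\end{proposition}

\begin{proof}
Split the integral at distance $\rho=\delta^{1/n}$. By \eqref{eq:L2} and
Cauchy--Schwarz,
\begin{equation}\label{eq:Kf}
 K(z_-)\le CK(f)\le
 C\rho^2+C\delta^{1/2}\left(\int_\rho^4r^{3-n}\,dr\right)^{1/2}\le C\eta.
\end{equation}
In view of \eqref{eq:pinch}, it remains to bound $K(z_+)$.

Fix $o\in M$ and put $r=d(o,\cdot)$. Let $G$ be the Green function of
$L$ with pole $o$, normalized so that $G\sim r^{2-n}$. Define
\[
 v=G^{-2/(n-2)},\qquad Q=\frac{|\nabla v|^2}{4v},\qquad
 P=Q+\frac v4,\qquad U=G(1-P).
\]
The asymptotics of $G$ and $\nabla G$ give $P\to1$ at $o$. Away from
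$o$, the equation $LG=0$ reads $\Delta v=n(2P-v)$. Take the Laplacian
of $4vP=|\nabla v|^2+v^2$ and use Bochner's formula. The result is
\[
 4v\Delta P-4(n-2)\langle\nabla v,\nabla P\rangle
 =2|\mathring\nabla^2v|^2+2Z(\nabla v,\nabla v),
\]
where $\mathring\nabla^2v$ is the trace-free Hessian. Hence
\begin{equation}\label{eq:LU}
 LU=G^{-1}\dv(G^2\nabla P)\ge2zGQ.
\end{equation}
Since $U=o(r^{2-n})$, a cutoff at the pole shows that \eqref{eq:LU}
holds on all of $M$ when tested against nonnegative $C^2$ functions.

We first bound $P$ from above. The triangle inequality gives
\[
 d(x,y)^{2-n}d(y,o)^{2-n}\le
 Cd(x,o)^{2-n}\bigl(d(x,y)^{2-n}+d(y,o)^{2-n}\bigr).
\]
By (a) and \eqref{eq:Kf}, it follows that $L^{-1}(z_-G)\le C\eta G$.
Since $0\le Q\le P$, \eqref{eq:LU} implies $U\ge-C\eta(\sup P)G$. Thus
$\sup P\le1+C\eta\sup P$, and so
\begin{equation}\label{eq:P}
 P\le1+C\eta.
\end{equation}

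Next we relate $U$ to the volume. Let
\[
 W(v)=\int_0^1\tau^{n/2-1}(4-4\tau+\tau v)^{n/2-1}\,d\tau.
\]
Integrating the $\tau$-derivative of
$\tau^{n/2}(4-4\tau+\tau v)^{n/2-1}$ gives
\[
 (4-v)W'=\tfrac n2W-v^{n/2-1}.
\]
Since $\dv(v^{-n/2}\nabla v)=-\frac n2G$, we obtain
\[
 \dv\bigl(v^{-n/2}W(v)\nabla v\bigr)
 =G\bigl((4P-v)W'-\tfrac n2W\bigr)=-1-4W'(v)U.
\]
The flux of this vector field out of a small ball around $o$ tends to
$2W(0)\omega_{n-1}=\om$. Therefore
\[
 4\int_MW'(v)U=\om-V=\om\delta.
\]
By (a), $v\le C$, and hence $c\le W'(v)\le C$. Also $U\ge-C\eta G$ by
\eqref{eq:P}. We conclude that $\int|U|\le C\eta$.

Now let $w\in C^2(M)$ solve $Lw+2z_+w=b_n$. Then $w$ does not depend on
$o$, and $0<w\le1$ by the maximum principle. Integrating the equation
gives $\int z_+w\le C$. Test \eqref{eq:LU} against $w$ and use
$U+GQ=G(1-v/4)$ to get
\[
 2\int_Mz_+w\,G\left(1-\frac v4\right)
 \le b_n\int_MU+2\int_Mz_-GQ\le C\eta.
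\]
Where $v>4$, we have $G\le1$ and $1-v/4\ge1-P\ge-C\eta$. This region
therefore contributes at least $-C\eta$ to the left side. By (a), there
is $r_0=r_0(n)$ such that $v\le2$ on $B_{r_0}(o)$. Hence
\[
 \int_{B_{r_0}(o)}z_+w\,r^{2-n}\le C\eta\qquad\text{for every }o\in M.
\]
A bounded number of such balls cover $M$, so $K(z_+w)\le C\eta$.
Finally, $L(1-w)=2z_+w$ gives $1-w\le C\eta\le\frac12$. Thus
$K(z_+)\le C\eta$.
\end{proof}

We next use the convergence theory for noncollapsed manifolds with
$\Ric\ge0$ \cite{Co97,CC,AH}. Suppose that such manifolds converge to
$\Sn$. Then the volumes of balls and the eigenvalues converge, and
normalized eigenfunctions subconverge uniformly. By volume comparison,
every rescaling by factors tending to infinity converges to
$\mathbb R^n$. Along such a rescaling, the coordinate functions are
uniform limits of harmonic functions on any fixed ball. Also, uniformly
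Lipschitz bounded harmonic functions subconverge to harmonic functions,
and the integrals of the inner products of their gradients converge on
smaller balls.

In particular, for small $\delta$ the operator $-\Delta$ has exactly
$n+1$ eigenvalues $\lambda_0,\dots,\lambda_n$ in $(0,n+1)$, and they
tend to $n$ as $\delta\to0$. Choose eigenfunctions $\phi_i$ with
$\fint\phi_i\phi_j=\delta_{ij}/(n+1)$, and set
\[
 N_{ij}=\langle\nabla\phi_i,\nabla\phi_j\rangle+\phi_i\phi_j,
 \qquad H_i=\nabla^2\phi_i+\phi_ig.
\]
On the round sphere, $N=I$ and $H=0$. The following lemma adapts
Anderson's harmonic radius argument \cite{An} to the Kato norm.

\begin{lemma}\label{lem:Gram}
If $k>n/2$, then $\sup_M|N-I|\to0$ as $\delta\to0$, uniformly in
$(M,g)$.
\end{lemma}

\begin{proof}
Consider a sequence $(M_\nu,g_\nu)$ with $\delta\to0$. We pass to
subsequences freely. Fix a small $\epsilon>0$. For a map $u$ into
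$\mathbb R^n$, put $N^u_{ij}=\langle\nabla u_i,\nabla u_j\rangle$. Call
a ball \emph{good} if it carries a harmonic map $u$ with
$|N^u-I|\le\epsilon$.

\smallskip\noindent\emph{Claim.}
Let $B_{r_\nu}(x_\nu)$ be good balls with $r_\nu\to0$, rescaled to unit
radius. Suppose that functions $F_\nu,F'_\nu$ on these balls converge
uniformly to affine functions $F,F'$ with gradients of length at most
one, and that their Laplacians tend uniformly to zero. Then
\begin{equation}\label{eq:claim}
 \limsup_\nu\bigl|\langle\nabla F_\nu,\nabla F'_\nu\rangle(x_\nu)
 -\langle\nabla F,\nabla F'\rangle\bigr|\le C\epsilon^2.
\end{equation}

To prove this, let $u=u_\nu$ be the given harmonic map, with
$u_\nu(x_\nu)=0$. The identity
\begin{equation}\label{eq:Christoffel}
 2\nabla^2u_i(\nabla u_j,\nabla u_l)
 =\nabla_{\nabla u_j}N^u_{il}+\nabla_{\nabla u_l}N^u_{ij}
 -\nabla_{\nabla u_i}N^u_{jl}
\end{equation}
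gives $|\nabla^2u|\le C|\nabla N^u|$. For small $\epsilon$, Bochner's
formula then gives
\[
 |\Delta N^u|\le C|\nabla N^u|^2+C|\Ric|,\qquad
 \Delta|N^u-I|^2\ge|\nabla N^u|^2-C|\Ric|.
\]
By scale invariance and Proposition~\ref{pro:Kato}, the Kato norm of
$\Ric$ restricted to $B_1$ is at most $K(Z)+Cr_\nu^2=o(1)$. Green's
representation of $|N^u-I|^2$ on $B_1$, together with (b), now shows
that
\[
 \sup_{y\in B_{1/2}}\int_{B_{1/2}}d(y,\cdot)^{2-n}|\Delta N^u|
 \le C\epsilon^2+o(1).
\]
On $B_{1/2}$, therefore, $N^u$ differs from a bounded harmonic function
by at most $C\epsilon^2+o(1)$. By (c), its oscillation on $B_\rho$ is at
most $C\rho+C\epsilon^2+o(1)$ for $\rho\le1/4$.

Let $u_\infty$ be the harmonic limit of $u_\nu$. The averages of
$N^{u_\nu}$ over $B_\rho$ converge to those of $N^{u_\infty}$. Letting
$\rho\to0$, we get $|N^{u_\infty}(0)-I|\le\epsilon$ and
\[
 \limsup_\nu|N^{u_\nu}(x_\nu)-N^{u_\infty}(0)|\le C\epsilon^2.
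\]
Choose $b\in\mathbb R^n$ with $\nabla(b\cdot u_\infty)(0)=\nabla F$, so
that $|b|\le2$. The limit of $F_\nu-b\cdot u_\nu$ is a constant plus
$O(|x|^2)$. Applying (c) on $B_\rho$ and letting $\rho\to0$ gives
$|\nabla(F_\nu-b\cdot u_\nu)|(x_\nu)\to0$. The same argument applies to
$F'_\nu$, and \eqref{eq:claim} follows.
\smallskip

Let $\rho_\nu$ be the supremum of the radii $r\le1$ for which all
$r$-balls in $M_\nu$ are good. It is positive because $M_\nu$ is smooth
and compact. Suppose that $\rho_\nu\to0$, and rescale so that
$\rho_\nu=2$. Then all unit balls are good, while some ball
$B_4(y_\nu)$ is not. Take harmonic maps $w_\nu$ on $B_{10}(y_\nu)$ that
converge to the identity of $\mathbb R^n$. There are points
$x_\nu\in B_4(y_\nu)$ with $|N^{w_\nu}(x_\nu)-I|>\epsilon$. The claim
gives $\epsilon\le C\epsilon^2$, which is false for small $\epsilon$.
Hence $\inf_\nu\rho_\nu>0$.

Finally, take any points $x_\nu\to x\in\Sn$. The $\phi_i$ converge
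uniformly to a system of orthonormal linear coordinates on $\Sn$.
Choose $r_\nu\to0$ so slowly that the errors in this convergence, and in
the Gromov--Hausdorff convergence, are $o(r_\nu)$. After rescaling, the
functions $(\phi_i-\phi_i(x_\nu))/r_\nu$ converge to the differentials
of these coordinates at $x$, and their Laplacians are $O(r_\nu)$. The
claim gives $\limsup|N(x_\nu)-I|\le C\epsilon^2$. Since $\epsilon$ can
be taken arbitrarily small, the lemma follows.
\end{proof}

Once $N$ is close to $I$, Bochner's formula gives a linear estimate.

\begin{proposition}\label{pro:round}
If $k>n/2$, there is a diffeomorphism $\Psi:M\to\Sn$ such that
$\bar g=\Psi^*\grd$ is invariant under the isometries of $g$ and
\[
 \sup_M|\bar g-g|\le C\eta,\qquad K(|\nabla\bar g|^2)\le C\eta^2.
\]
\end{proposition}

\begin{proof}
Put $s=\sup|N-I|$, $e=\max_i|\lambda_i-n|$ and $\xi=K(|H|^2)$. By
Lemma~\ref{lem:Gram}, $s$ is small. The matrix $N$ is the Gram matrix
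of the $n+1$ vectors $(\nabla\phi_i,\phi_i)\in TM\oplus\mathbb R$, and
the sum of their tensor squares has the same eigenvalues as $N$. Thus
the quantities
\[
 \alpha=\sum_i\phi_i^2,\qquad\beta=\sum_i\phi_i\,d\phi_i,\qquad
 \Theta=\sum_id\phi_i\otimes d\phi_i
\]
satisfy $|\alpha-1|+|\beta|+|\Theta-g|\le Cs$.

We have $\nabla_XN_{ij}=H_i(X,\nabla\phi_j)+H_j(X,\nabla\phi_i)$. Hence
\eqref{eq:Christoffel} holds with $\phi_i$, $H_i$ and $N$ in place of
$u_i$, $\nabla^2u_i$ and $N^u$. This gives $|H|\le C|\nabla N|$.
Bochner's formula gives
\begin{equation}\label{eq:DN}
\begin{split}
 \Delta N_{ij}={}&2\langle H_i,H_j\rangle+2Z(\nabla\phi_i,\nabla\phi_j)\\
 &+(2n-\lambda_i-\lambda_j)
 \bigl(\langle\nabla\phi_i,\nabla\phi_j\rangle-\phi_i\phi_j\bigr).
\end{split}
\end{equation}
For $i=j$, the last term has mean $2(n-\lambda_i)(\lambda_i-1)/(n+1)$.
Integrating \eqref{eq:DN} and using Proposition~\ref{pro:Kato}, we get
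$e\le C(\xi+\eta)$. Since $|\fint N-I|\le Ce$, (a) and \eqref{eq:DN} now
yield
\begin{equation}\label{eq:s}
 s\le Ce+CK(\Delta N)\le C(\xi+\eta).
\end{equation}
For small $s$, \eqref{eq:DN} also gives
\[
 c|H|^2\le\Delta|N-I|^2+Cs(|Z|+e)\le-L|N-I|^2+Cs(s+|Z|+e).
\]
Apply $L^{-1}$ and use \eqref{eq:s} to obtain $\xi\le Cs(\xi+\eta)$. As
$s$ is small, this implies $\xi\le Cs\eta$. With \eqref{eq:s}, we
conclude that $s\le C\eta$ and $\xi\le C\eta^2$.

Let $\Psi=\alpha^{-1/2}(\phi_0,\dots,\phi_n)$. Then
\[
 \bar g=\alpha^{-1}\Theta-\alpha^{-2}\beta\otimes\beta,
\]
so $|\bar g-g|\le Cs$. Hence $\Psi$ is a covering of $\Sn$, and
therefore a diffeomorphism. Moreover,
\[
 d\alpha=2\beta,\qquad\nabla\beta=\Theta-\alpha g+\sum_i\phi_iH_i,
 \qquad|\nabla\Theta|\le C(|H|+|\beta|).
\]
Thus $|\nabla\bar g|\le C(|H|+s)$, which gives the Kato bound. An
isometry of $g$ transforms $(\phi_0,\dots,\phi_n)$ by an orthogonal
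matrix, so it preserves $\bar g$.
\end{proof}

The next lemma converts these bounds into a quadratic estimate for the
Yamabe deficit. In it, derivatives, traces and integrals refer to
$\grd$, and $\|u\|^2=E_{\grd}(u)$.

\begin{lemma}\label{lem:Yamabe}
Let $h$ be a smooth metric on $\Sn$ such that $|h-\grd|\le t$ and
$\int|\nabla h|^2u^2\le t^2\|u\|^2$ for all $u$. If $t$ is smaller than
a dimensional constant, then $\D(\Sn,[h])\le Ct^2$.
\end{lemma}

\begin{proof}
Make the conformal change for which $dv_h=dv_{\grd}$. The hypotheses
persist with $Ct$ in place of $t$. The tensor
$\gamma=h^{-1}-\grd^{-1}$ then satisfies $|\gamma|\le Ct$ and
$|\tr\gamma|\le Ct^2$. The difference $T$ of the two Levi-Civita
connections satisfies $T^l_{lj}=0$ and
$h^{ij}T^l_{ij}=-\nabla_j\gamma^{jl}$. Therefore
\[
 R_h=n(n-1)+(n-1)\tr\gamma-\nabla_i\nabla_j\gamma^{ij}
 +h^{ij}T^m_{il}T^l_{jm},
 \qquad|T|\le C|\nabla h|.
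\]
It follows that $E_h(u)=\|u\|^2+B(u)+O(t^2\|u\|^2)$, where
\[
 B(u)=\int\bigl(a_n\gamma(du,du)+2u\langle\dv\gamma,du\rangle\bigr).
\]
The bilinear form associated with $B$ has norm at most $Ct$.

The extremals of the Sobolev inequality on $\Sn$ are the real multiples
of $\ell^{-(n-2)/2}$, where $\ell$ is an affine function on
$\mathbb R^{n+1}$ that is positive on $\Sn$. For an extremal $u_0$,
integration by parts gives
\[
 B(u_0)=\int\Bigl\langle\gamma,\
 \frac{2n}{n-2}\,du_0\otimes du_0-2u_0\nabla^2u_0\Bigr\rangle.
\]
The tensor paired with $\gamma$ is pure trace, because $\nabla^2\ell$
is. Its $L^1$ norm is at most $C\|u_0\|^2$, because
$u_0Lu_0\ge0$. Hence $|B(u_0)|\le Ct^2\|u_0\|^2$.

Given $u$, the Bianchi--Egnell inequality \cite{BE} provides an extremal
$u_0$ with $\|u_0\|\le C\|u\|$ and
\[
 \|u\|^2-Y_n\|u\|_{L^p}^2\ge c\|u-u_0\|^2.
\]
Consequently,
\begin{align*}
 E_h(u)-Y_n\|u\|_{L^p}^2
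 &\ge c\|u-u_0\|^2-Ct\|u\|\,\|u-u_0\|-Ct^2\|u\|^2\\
 &\ge-Ct^2\|u\|^2.
\end{align*}
Since $\|u\|^2\le2E_h(u)$ for small $t$, we get
$(1+Ct^2)Y(\Sn,[h])\ge Y_n$.
\end{proof}

When $k=n/2$, we lose \eqref{eq:pinch}. In this case we follow Gromov's
proof of the L\'evy--Gromov inequality \cite[Appendix~C]{Gromov} and
keep track of the error. Isoperimetric comparison under integral Ricci
bounds was studied earlier in \cite{PS}.

\begin{proposition}\label{pro:endpoint}
If $n\ge5$ and $k\ge n/2$, then $\D(M,[g])\le C\delta^{2/n}$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an isoperimetric region in $M$, or its complement. The
regular part $\Sigma$ of its boundary has constant mean curvature, and
it contains every boundary point nearest to a point of $\Omega$. Thus
\[
 |\Omega|=\int_\Sigma\int_0^\ell J(s)^{n-1}\,ds,
\]
where $\ell$ is the cut distance of the inward normal geodesic and
$J^{n-1}$ is the normal Jacobian. Here $J(0)=1$, and $J'(0)=\mu$ is
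constant on $\Sigma$. By $\Ric_g>0$ and \eqref{eq:L2},
\[
 J''\le0,\qquad J''+J\le CfJ.
\]
Also $\ell\le C|\Omega|^{1/n}$, since $\Omega$ contains a ball of radius
$\ell$.

Let $y(s)=(\cos s+\mu\sin s)_+$ for $s\le\pi$, and let $y(s)=0$ for
$s>\pi$. We have
\[
 J(s)\le y(s)+Cs\int_0^sfJ\qquad(0\le s<\ell).
\]
For $s\le\pi$ this is Duhamel's formula. For $s>\pi$ it follows from the
concavity bound $J(s)\le sJ(\pi)/\pi$. Writing $J_*=\sup_{[0,\ell)}J$,
we deduce that
\begin{equation}\label{eq:needle}
 \int_0^\ell J^{n-1}\le\int_0^\pi y^{n-1}
 +C\ell^2J_*^{n-2}\int_0^\ell fJ.
\end{equation}

Concavity also gives $J(s)\ge J_*\min\{s,\ell-s\}/\ell$. Hence
$\ell J_*^{n-1}\le C\int J^{n-1}$. Moreover, for every $\tau>0$, the set
$\{J\le\tau J_*\}$ has length at most $2\tau\ell$, and
\[
 \int_{\{J>\tau J_*\}}J^{3-n}\le C\ell J_*^{3-n}\tau^{4-n}.
\]
Using $f\le1$ on the first set and Cauchy--Schwarz on the second, we
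obtain
\[
 J_*^{n-2}\int_0^\ell fJ\le C\tau^2\int_0^\ell J^{n-1}
 +C\tau^{2-n/2}\left(\int_0^\ell J^{n-1}\int_0^\ell f^2J^{n-1}\right)^{1/2}.
\]
Take $\tau=(\delta/|\Omega|)^{1/n}$. By \eqref{eq:L2}, the integral of
the right side over $\Sigma$ is at most $C\tau^2|\Omega|$. Thus
\eqref{eq:needle} gives
\begin{equation}\label{eq:side}
 (1-C\delta^{2/n})|\Omega|\le|\Sigma|\int_0^\pi y^{n-1}.
\end{equation}

Let $\mathcal I$ be the isoperimetric profile of $\Sn$ for the
normalized volume, and put $a=|\Omega|/V$. Let $a_0$ be the volume
fraction of the spherical cap whose boundary has the mean curvature of
$\Sigma$. Applying \eqref{eq:side} on both sides of $\Sigma$, we get
\[
 \frac{|\Sigma|}V\ge(1-C\delta^{2/n})\,\mathcal I(a_0)
 \max\left\{\frac a{a_0},\frac{1-a}{1-a_0}\right\}
 \ge(1-C\delta^{2/n})\,\mathcal I(a).
\]
The last step uses the concavity of $\mathcal I$. For $u\ge0$, the
spherical rearrangement $u^*$ therefore satisfies
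\[
 \fint_M|\nabla u|^2\ge(1-C\delta^{2/n})\fint_{\Sn}|\nabla u^*|^2.
\]
Since $R_g\ge n(n-1)$, the sharp Sobolev inequality on $\Sn$ now gives
\[
 Y(M,[g])\ge(1-C\delta^{2/n})\,n(n-1)V^{2/n}\ge(1-C\delta^{2/n})Y_n.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:metric}]
Let $g\in[g_0]\cap\Mk$. Since $\Ric_g>0$, Myers' theorem shows that the
universal cover is closed. The lifted metric $\widetilde g$ belongs to
$\Mk$, and its volume deficit is
\[
 \delta=1-\frac{|\pi_1(M)|\Vol_g(M)}{\om}\ge0.
\]
Write $\D=\D(\widetilde M,[\widetilde g_0])$. Positive scalar curvature
gives $\D<1$. For Theorem~\ref{thm:main}, it suffices to show that
$\D^q\le C\delta$ and then take the supremum over $g$.

Suppose first that $n=4$, where we use Gursky's argument. The integral
of $\sigma_2$ is conformally invariant, and $\sigma_2\le R^2/96$
pointwise. Evaluating the integral at a Yamabe metric gives
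\[
 \frac32\Vol_{\widetilde g}(\widetilde M)
 \le\int_{\widetilde M}\sigma_2(\widetilde g)\,dv_{\widetilde g}
 \le\frac{Y(\widetilde M,[\widetilde g_0])^2}{96}.
\]
This says that $1-\delta\le(1-\D)^2$, so $\D\le\delta$.

Now let $n\ne4$. The estimate is trivial if $\delta>\delta_n$, and
$\widetilde g$ is round if $\delta=0$. So assume
$0<\delta\le\delta_n$. If $k=n/2$, apply
Proposition~\ref{pro:endpoint}. If $k>n/2$, take $\Psi$ from
Proposition~\ref{pro:round} and set $h=\Psi_*\widetilde g$. The
covariant derivative of $\widetilde g$ with respect to $\bar g$ is
bounded by $C|\nabla\bar g|$. By \eqref{eq:form}, $h$ therefore
satisfies the hypotheses of Lemma~\ref{lem:Yamabe} with $t=C\eta$.
Hence
\[
 \D\le C\eta^2=C\delta^{\min\{1,4/n\}},
\]
which proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:metric}, the Ricci flow of $\widetilde g$ is
invariant under the deck group. Its round limit therefore descends to
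$M$. If $k>n/2$, the metric $\bar g$ of Proposition~\ref{pro:round}
also descends to $M$, and it satisfies the required estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If $\Lambda_k=\om/|\pi_1(M)|$, then \eqref{eq:main} forces
$\D(\widetilde M,[\widetilde g_0])=0$, so the universal cover is
conformally round. A finite group of M\"obius transformations is
conjugate to a subgroup of $O(n+1)$. Hence $M$ is conformal to a
spherical space form. Conversely, a metric of curvature one lies in
$\Mk$ and has volume $\om/|\pi_1(M)|$. The last assertion follows from
Theorem~\ref{thm:metric}.
\end{proof}

\section{Optimality of the exponents}

The examples rest on a difference in scaling. Concentrating a
perturbation by a dilation leaves its conformal class unchanged, but it
reduces the loss of volume. In this section, constants may depend on
the tensor $\tau$ chosen below. Unless stated otherwise, derivatives and
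integrals refer to $\grd$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In stereographic coordinates, write $\grd=\varpi^2g_E$, where $g_E$ is
Euclidean and $\varpi=2/(1+|x|^2)$. Choose a smooth symmetric tensor
$\tau$, supported in the unit ball, that is not of the form
$\mathcal L_Xg_E+\varphi g_E$. It suffices that its linearized Weyl
tensor, or Cotton tensor if $n=3$, be nonzero. Put
\[
 g_t=\varpi^2(g_E+t\tau).
\]
The York decomposition on $\Sn$ gives
$\varpi^2\tau=\zeta+\mathcal L_X\grd+\varphi\grd$, where $\zeta$ is
trace-free and divergence-free. By the choice of $\tau$, we have
$\zeta\ne0$. Using the flow of $X$ and a conformal factor, we see that
$g_t$ is conformally equivalent to a smooth family of metrics
\[
 g'_t=\grd+t\zeta+O(t^2).
\]

\smallskip\noindent\emph{Proof of (1).}
The round metric is a critical point of the normalized total scalar
curvature. The second variation in the direction $\zeta$ is a negative
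multiple of $\int(|\nabla\zeta|^2+2|\zeta|^2)$; see
\cite[Theorem~4.60]{Besse}. Using the test function $1$ for $g'_t$, we
obtain $Y(\Sn,[g_t])\le Y_n-ct^2$.

\smallskip\noindent\emph{Proof of (2).}
Since $\mathcal M_n\subset\Mk$, we may take $k=n$. The first variations
of scalar curvature and volume in the direction $\zeta$ vanish. Hence
$g'_t$ has positive definite Schouten tensor, with
$\det(2A)=1+O(t^2)$, and its volume is $\om+O(t^2)$. Rescaling gives
$\Lambda_n\ge\om-Ct^2$. This proves (2) for $n=3,4$.

For $n\ge5$, write $t=b\epsilon^2$, where $b>0$ is a small constant to be
fixed. By dilation, $g_t$ is conformally equivalent to
\[
 g_{t,\epsilon}=\varpi^2\bigl(g_E+t\,\tau(x/\epsilon)\bigr).
\]
This metric is round outside $S=\{|x|\le\epsilon\}$, and its $C^2$
distance from $\grd$ is at most $Cb$.

Let $o\in\Sn\subset\mathbb R^{n+1}$ be the point $x=0$. For $y\in\Sn$,
define
\[
 \rho(y)=(\epsilon^2+|y-o|^2)^{1/2},\qquad F=(\epsilon/\rho)^{n+1}.
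\]
Then $F\ge c$ on $S$ and $\int F\le C\epsilon^n$. Let $\Pi$ be the
projection onto the first spherical harmonics, so that
$|\Pi F|\le C\epsilon^n$. Solve
\[
 (\Delta+n)\psi=F-\Pi F,\qquad\Pi\psi=0.
\]
The Green kernel of this problem is $O(d^{2-n})$, so
$|\psi|\le C\epsilon^n\rho^{2-n}$. Schauder estimates on balls of radius
$c\rho$ then give
\[
 |\psi|+|\nabla\psi|+|\nabla^2\psi|\le C(\epsilon/\rho)^n.
\]
For a small constant $\beta>0$, set $h=e^{-2\beta\psi}g_{t,\epsilon}$.
The conformal transformation law gives
\[
 2h^{-1}A_h=I+2\beta(\nabla^2\psi+\psi I)
 +O\bigl(\beta^2(\epsilon/\rho)^{2n}\bigr)+O(b)\mathbf 1_S.
\]
Thus $A_h>0$ when $\beta$ and $b$ are small. Since
$(\epsilon/\rho)^{2n}\le F$ and $\mathbf 1_S\le CF$, we also have
\[
 \log\det(2h^{-1}A_h)\ge(2\beta-C\beta^2-Cb)F-C\epsilon^n.
\]
Fix $\beta$, and then $b$, so that the coefficient of $F$ is positive.
Then $e^{-C\epsilon^n}h\in\mathcal M_n$. Because
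$\int|\psi|+\Vol(S)\le C\epsilon^n$, this metric has volume at least
$\om-C\epsilon^n$. As $\epsilon^n=(t/b)^{n/2}$, this proves (2).

\smallskip\noindent\emph{Proof of (3).}
We use a spectral gap argument for almost conformal maps; compare
\cite{LZ}. Let $g\in[g'_t]$, let $\bar g$ have curvature one, and put
$\kappa=\sup|g-\bar g|_{\bar g}$. We may assume that $\kappa\le t$.
Write $\bar g$ as the pullback of $\grd$ by a diffeomorphism. By
Hersch's lemma \cite{Hersch}, we can compose it with a M\"obius
transformation to obtain a diffeomorphism $\Psi:\Sn\to\Sn$ with
$\int\Psi=0$. For some positive function $\lambda$,
\begin{equation}\label{eq:qc}
 \Psi^*\grd=\lambda\bigl(\grd+t\zeta+O(\kappa+t^2)\bigr).
\end{equation}
The singular values of $d\Psi$ agree up to a factor $1+O(t)$. Hence
\[
 |d\Psi|^n\le n^{n/2}(1+Ct^2)|\det d\Psi|,
\]
and H\"older's inequality gives $\fint|d\Psi|^2\le n+Ct^2$.

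Since $|\Psi|=1$ and $\int\Psi=0$, the spectral gap above the eigenvalue
$n$ gives a matrix $T$ with $\|\Psi-Ty\|_{W^{1,2}}\le Ct$. Here $y$
denotes the inclusion $\Sn\subset\mathbb R^{n+1}$. Using $|\Psi|=1$
again, we get $|T^{\mathsf T}T-I|\le Ct$. After composing $\Psi$ with an
orthogonal map, we may therefore assume that $w=\Psi-y$ satisfies
$\|w\|_{W^{1,2}}\le Ct$.

Because $\zeta$ is trace-free and divergence-free, and
$\nabla^2y=-y\,\grd$, we have $\int\zeta^{ij}\nabla_iy\cdot\nabla_jw=0$.
Consequently,
\[
 \int\langle\zeta,\Psi^*\grd\rangle
 =\int\zeta^{ij}\nabla_iw\cdot\nabla_jw=O(t^2).
\]
On the other hand, the trace of \eqref{eq:qc} shows that
$\|\lambda-1\|_{L^1}\le Ct$. Pairing \eqref{eq:qc} with $\zeta$ then
gives
\[
 \int\langle\zeta,\Psi^*\grd\rangle=t\int|\zeta|^2+O(\kappa+t^2).
\]
Comparing the two expressions, we conclude that $\kappa\ge ct$ for small
$t$.
\end{proof}

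\end{document}
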